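# A mirror inequality and a short proof of the sharp palindromic criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jitomirskaya, Liu and Mi proved that exponentially accurate reflection symmetries of a potential exclude semi-uniform localization, and exclude eigenvalues when their accuracy beats the growth of the transfer matrices. We derive both statements from one elementary inequality, which compares $u(m)^2$ with $u(n)^2$ for an eigenfunction $u$. The proof takes little more than a page and quotes only the RAGE theorem. As a complement, we prove directly the almost Mathieu results which show that the criterion is sharp and that dynamical localization does not imply semi-uniform localization.

## 1. Introduction

For a bounded $g:\mathbb Z\to\mathbb R$, let
$$(Hu)(n)=u(n+1)+u(n-1)+g(n)u(n)$$
on $\ell^2(\mathbb Z)$, with standard basis $(e_n)$. The transfer matrices are
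$$A_j(E)=\begin{pmatrix}E-g(j)&-1\\1&0\end{pmatrix},\qquad A_{n,j}=A_{n-1}\cdots A_j\quad(j<n),\qquad A_{n,n}=I.$$
Define
$$\mathcal L(E)=\limsup_{N\to\infty}\ \sup_j\frac{\ln\|A_{j+N,j}(E)\|}{N},$$
$$\eta_k=\sup_j|g(j)-g(k-j)|,\qquad \delta(g)=\limsup_{|k|\to\infty}\frac{-\ln\eta_k}{|k|}\in[0,\infty].$$

We use three notions of localization. The first two come from [DJLS].

* **SULE** (semi-uniformly localized eigenfunctions). There are an orthonormal eigenbasis $(u_s)$, sites $n_s$ and $\gamma>0$ such that $|u_s(n)|\le C_\varepsilon e^{\varepsilon|n_s|-\gamma|n-n_s|}$ for every $\varepsilon>0$.
* **SUDL** (semi-uniform dynamical localization). There is $\gamma>0$ such that $\sup_t|\langle e_n,e^{-itH}e_m\rangle|\le C_\varepsilon e^{\varepsilon|m|-\gamma|n-m|}$ for every $\varepsilon>0$.
* **EDL** (exponential dynamical localization). If $\psi$ decays exponentially, so does $n\mapsto\sup_t|(e^{-itH}\psi)(n)|$. This implies dynamical localization: all position moments of $e^{-itH}\psi$ are bounded in $t$.

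The main theorem of Jitomirskaya, Liu and Mi is the following.

**Theorem 1** ([JLM, Theorem 1.5]). *Let $g$ be any bounded real potential.*

1. *$H$ has no eigenvalues in $\{E:\mathcal L(E)<\delta(g)\}$. No nonzero vector in the spectral subspace of this set is dynamically localized.*
2. *If $\delta(g)>0$, then $H$ has neither SULE nor SUDL.*

### Previous proofs

The palindromic method is due to Jitomirskaya and Simon [JS]. The sharp threshold in part 1 is due to Jitomirskaya and Liu [JL, Theorem 4.2], for quasiperiodic potentials, and [JLM] refers to their proof for the general case.

The proof of part 2 in [JLM] has four ingredients.

* An estimate from [JL] shows that an eigenfunction is almost even or almost odd at the centre of reflection. It has cases according to the parity of $k$ and a sign.
* A comparison of two transfer matrix products carries this estimate away from the centre.
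* The theorem that SULE centres have density one [DJLS, Theorem 7.1] provides an eigenfunction whose maximum lies in a prescribed window.
* The equivalence of SULE and SUDL [DJLS] gives the dynamical statement.

I know of no simpler proof in the literature. Later papers adapt the method to almost repetitions [L1] and treat exactly symmetric potentials [L2, LW].

### What is new

The contribution is the proof in Section 2. It rests on Lemma 2, which gives both parts of the theorem.

We keep the observation of [JS] that an eigenfunction $u$ and its reflection $v$ have a small Wronskian. The new step is to apply it to the sequence $u(m)v-v(m)u$. This sequence vanishes at $m$ and equals $u(m)^2-u(n)^2$ at the mirror site $n$.

The centre of reflection then plays no role, so there are no parity or sign cases, and only one transfer matrix cocycle appears. We neither locate nor count localization centres, and we do not use the equivalence of SULE and SUDL. The same proof gives a quantitative strengthening (Remark 3).

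Section 3 is not needed for Theorem 1. It proves the companion results of [JLM] on sharpness, on the almost Mathieu trichotomy, and on dynamical localization without SULE. The separate estimates in [JLM] on the density of localization centres are not treated here.

## 2. Proof of Theorem 1

Two $\ell^2$ solutions of $Hu=Eu$ have constant, hence zero, Wronskian. So eigenvalues are simple, and we take eigenfunctions real and normalized.

We use the RAGE theorem [CFKS] in this form: if $\sup_t\sum_{|n|>R}|(e^{-itH}\psi)(n)|^2\to0$ as $R\to\infty$, then $\psi$ lies in the closed span of the eigenfunctions.

**Lemma 2 (mirror inequality).** *Let $Hu=Eu$ with $u$ real and $\|u\|=1$. Suppose that, for some $M,b>0$,*
$$\|A_{n,j}(E)\|\le Me^{b(n-j)}\qquad\text{for all } j\le n.\tag{1}$$
*Then for all $m,n\in\mathbb Z$,*
$$|u(m)^2-u(n)^2|\le \frac Mb\,\eta_{m+n}\,e^{b|m-n|}.\tag{2}$$

*Proof.* Assume $m<n$. Put $k=m+n$, $v(j)=u(k-j)$ and $f=(H-E)v$. Then $f(j)=(g(j)-g(k-j))v(j)$, so $\|f\|\le\eta_k$. The sequence
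$$w=u(m)\,v-v(m)\,u$$
satisfies
$$w(m)=0,\qquad w(n)=u(m)^2-u(n)^2,\qquad (H-E)w=u(m)f.$$
The Wronskian $W(j)=u(j)v(j+1)-v(j)u(j+1)$ tends to $0$ at $-\infty$, and $W(j)-W(j-1)=u(j)f(j)$. Hence
$$|w(m+1)|=|W(m)|\le\|u\|\,\|f\|\le\eta_k.$$
Solving the recursion for $w$ gives
$$\binom{w(n)}{w(n-1)}=A_{n,m+1}\binom{w(m+1)}{0}+\sum_{j=m+1}^{n-1}A_{n,j+1}\binom{u(m)f(j)}{0}.$$
Each column vector on the right has norm at most $\eta_k$. Therefore $|w(n)|\le M\eta_k\sum_{i=0}^{n-m-1}e^{bi}$, which implies (2). ∎

### Proof of part 1

Suppose $Hu=Eu$, $\|u\|=1$ and $\mathcal L(E)<b<\delta(g)$. Then (1) holds for some $M$, and $\eta_ke^{b|k|}\to0$ along a sequence with $|k|\to\infty$. For each fixed $m$, (2) gives along this sequence
$$u(m)^2\le u(k-m)^2+\frac Mb\,\eta_k\,e^{b|k-2m|}\longrightarrow0.$$
So $u=0$, a contradiction. The dynamical statement follows from the RAGE theorem. ∎

### Proof of part 2

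Assume SULE or SUDL. Then $H$ has an orthonormal eigenbasis $(u_s)$, with eigenvalues $E_s$; under SUDL this follows from the RAGE theorem. Put
$$Q(m,n)=\sup_s|u_s(m)u_s(n)|.$$

**Step 1: $Q$ is small off the diagonal.** There is $\gamma>0$ such that, for every $a>0$,
$$Q(m,n)\le C_a\,e^{a|m|-\gamma|m-n|}.\tag{3}$$
(This is a form of the condition SUDEC of Germinet and Klein; see [GT].)

Under SUDL, (3) holds because the eigenvalues are simple, so that
$$u_s(m)u_s(n)=\lim_{T\to\infty}\frac1T\int_0^Te^{itE_s}\langle e_n,e^{-itH}e_m\rangle\,dt.$$
Under SULE with rate $\gamma_0$, take $\varepsilon\le\gamma_0/4$ and use $|n_s|\le|m|+|m-n_s|$ to get
$$|u_s(m)u_s(n)|\le C_\varepsilon^2e^{2\varepsilon|m|-(\gamma_0-2\varepsilon)(|m-n_s|+|n-n_s|)}\le C_\varepsilon^2e^{2\varepsilon|m|-\gamma_0|m-n|/2}.$$

**Step 2: $Q$ is not small on the diagonal.** By Parseval and Cauchy–Schwarz, $\sum_s|u_s(m)u_s(n)|\le1$. Hence
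$$1=\sum_n\sum_su_s(m)^2u_s(n)^2\le\sum_nQ(m,n).$$
For a large constant $D$, (3) shows that the terms with $|n-m|>D(1+|m|)$ contribute at most $1/2$. Each remaining term is at most $Q(m,m)^{1/2}$. So $Q(m,m)\ge c(1+|m|)^{-2}$ for some $c>0$.

**Step 3: reflection compares the two.** On the whole spectrum, (1) holds with $M=1$ and $b=\ln(3+2\|g\|_\infty)$. For real $x,y$ we have $x^2\le|xy|+|x^2-y^2|$. Apply this to $x=u_s(m)$ and $y=u_s(n)$, and take the supremum over $s$. By (2), (3) and Step 2,
$$\frac{c}{(1+|m|)^2}\le C_a\,e^{a|m|-\gamma|m-n|}+\frac Mb\,\eta_{m+n}\,e^{b|m-n|}\qquad\text{for all } m,n.\tag{4}$$

Suppose $\delta(g)>0$. Choose $t\in(0,1)$ and $\beta$ with $bt<\beta<\delta(g)$, and take $a=\gamma t$. Let $|k|\to\infty$ along a sequence with $\eta_k\le e^{-\beta|k|}$, and put
$$m=\lfloor(1-t)k/2\rfloor,\qquad n=k-m.$$
Then $|m-n|=t|k|+O(1)$. The right side of (4) is $O(e^{-\gamma t|k|/2}+e^{-(\beta-bt)|k|})$, while the left side is at least a constant times $k^{-2}$. This contradiction completes the proof of Theorem 1. ∎

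### Two by-products

We first record a standard uniformity statement.

**(U)** *If $b>\mathcal L(E)$ for all $E$ in a compact set, then (1) holds on that set with a single $M$.*

Indeed, for each $E_0$ in the set there is $N$ with $\sup_j\|A_{j+N,j}(E_0)\|<e^{bN}$. This persists near $E_0$. Submultiplicativity and a finite cover give (U).

**Remark 3 (quantitative form).** Let $\Lambda$ be the supremum of $\mathcal L$ on the spectrum. If $H$ has an eigenbasis satisfying (3) for just one pair $a,\gamma>0$, then
$$\delta(g)\le\frac{a}{a+2\gamma}\,\Lambda.$$
Otherwise choose $b>\Lambda$ and $t\in(\frac a{a+2\gamma},1)$ with $bt<\delta(g)$. By (U), inequality (4) holds with this $b$. Since $a(1-t)/2<\gamma t$, the same choice of $m,n$ gives the same contradiction.

**Remark 4 (exact symmetry).** If $\eta_k=0$ for a single $k$, then SULE and SUDL fail. In (4), take $a=\gamma$ and $n=k-m$, and let $m\to\infty$. This obstruction is also discussed in [LW].

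## 3. Sharpness: the almost Mathieu operator

Write $\|x\|=\operatorname{dist}(x,\mathbb Z)$ for real $x$, and $\sigma(x)=|2\sin\pi x|$. In this section
$$g(n)=2\lambda\cos2\pi(\theta+n\alpha),\qquad L=\ln\lambda>0,$$
and $\alpha$ is Diophantine: $\|j\alpha\|\ge\tau|j|^{-\kappa}$ for all $j\ne0$, with $\tau,\kappa>0$. The formula for a difference of cosines gives $\eta_k=2\lambda\,\sigma(2\theta+k\alpha)$. Thus
$$\delta:=\delta(g)=\limsup_{|k|\to\infty}\frac{-\ln\|2\theta+k\alpha\|}{|k|}.$$

**Theorem 5** (cf. [JL, Theorem 1.1] and [JLM, Theorem 1.8]).

1. *If $\delta>L$, then $H$ has no eigenvalues.*
2. *If $\delta<L$, then $H$ has a basis of exponentially decaying eigenfunctions, and has EDL.*
3. *Each of SULE and SUDL holds if and only if $\delta=0$ and $2\theta\notin\alpha\mathbb Z+\mathbb Z$.*

The condition $2\theta\notin\alpha\mathbb Z+\mathbb Z$ does not appear in [JLM, Theorem 1.8(3)], but it is needed. The excluded phases have $\delta=0$, and Remark 4 applies to them.

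In [JLM] the positive statements are deduced from the localization theorem and eigenfunction estimates of [JL] and [JKL]. We quote none of those results, only the following standard facts.

* **Lyapunov exponent** [BJ, F]. The spectrum $\Sigma$ does not depend on $\theta$. We have $\mathcal L(E)\ge L$ for all $E$, with equality on $\Sigma$.
* **Shnol's theorem** [B]. For spectrally almost every $E$, the equation $Hu=Eu$ has a nonzero solution with $|u(n)|\le C(1+|n|)$.
* **Denjoy–Koksma inequality** [H]. If $p/q$ is reduced, $|\alpha-p/q|\le q^{-2}$, and $\phi$ has bounded variation on $\mathbb R/\mathbb Z$, then $|\sum_{j=0}^{q-1}\phi(x+j\alpha)-q\int\phi|\le\operatorname{Var}\phi$.

The orbit of $\theta$ is dense, so $\sup_j\|A_{j+N,j}(E)\|$ does not depend on $\theta$. By (U), for each $b>L$ the bound (1) therefore holds uniformly in $\theta$ and $E\in\Sigma$.

We follow the interpolation method of [J]. As in [JL], we treat nonresonant sites first and the resonant site afterwards.

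### 3.1. Interpolation

Let $R$ be a large integer. Choose $k$ minimizing $\sigma(2\theta+k\alpha)$ over $|k|\le14R$, and call the minimum $\sigma_*$. All $o(R)$ terms below depend only on $\lambda$, $\alpha$ and, where it occurs, the constant $K$.

**Lemma 6.** *Let $E\in\Sigma$ and $0\le h\le R$. Let $S\subset[-7R,7R]$ consist of $2h+2$ integers forming at most two intervals. Then there is $c\in S$ such that every solution of $Hu=Eu$ satisfies*
$$\sigma_*|u(z)|\le e^{o(R)}\max_{z'=c\pm(h+1)}e^{-L|z-z'|}|u(z')|\qquad\text{for }|z-c|\le h.\tag{5}$$
*The factor $\sigma_*$ can be omitted if no two distinct points of $S$ have sum $k$.*

*Proof.* Let $P(c)$ be the determinant of $H-E$ restricted to $[c-h,c+h]$. By Cramer's rule, $P(c)u(z)$ is a sum of two terms, one for each $z'=c\pm(h+1)$. Each term is $\pm u(z')$ times the determinant of $H-E$ on an interval of $2h+1-|z-z'|$ sites. Up to sign, that determinant is an entry of a transfer matrix of the same length. Hence
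$$|P(c)|\,|u(z)|\le e^{2Lh+o(R)}\max_{z'}e^{-L|z-z'|}|u(z')|.\tag{6}$$

As a function of $\theta+c\alpha$, the determinant is an even trigonometric polynomial. So $P(c)$ is a polynomial in $\xi_c=2\cos2\pi(\theta+c\alpha)$, of degree $2h+1$ and with leading coefficient $\lambda^{2h+1}$. When the nodes $\xi_c$, $c\in S$, are distinct, Lagrange interpolation gives
$$\lambda^{2h+1}\le\sum_{c\in S}\frac{|P(c)|}{\Pi_c},$$
where
$$\Pi_c=\prod_{j\in S\setminus\{c\}}|\xi_c-\xi_j|=\prod_{j\in S\setminus\{c\}}\sigma(2\theta+(c+j)\alpha)\,\sigma((j-c)\alpha).$$
By (6), it suffices to show that $\Pi_c\ge e^{-o(R)}$ after the factor $\sigma(2\theta+k\alpha)=\sigma_*$ is deleted, if it occurs. (If it occurs and vanishes, (5) is trivial.)

Put $\rho=\tau(28R)^{-\kappa}$. Since $\sigma(x)\ge4\|x\|$, we have $\sigma(j\alpha)\ge4\rho$ for $0<|j|\le28R$. For $|j|\le14R$ with $j\neq k$, it follows that
$$2\sigma(2\theta+j\alpha)\ge\sigma(2\theta+j\alpha)+\sigma_*\ge\sigma((j-k)\alpha)\ge4\rho.$$
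So every remaining factor is at least $\rho$, and its logarithm is a value of $\phi=\ln\max(\sigma,\rho)$. This function satisfies $\int\phi\ge\int\ln\sigma=0$. Its variation and supremum norm are $O(\ln R)$.

By Dirichlet's theorem there is a reduced $p/q$ with $q\le\sqrt R$ and $|q\alpha-p|\le R^{-1/2}$. The Diophantine condition gives $q\ge(\tau\sqrt R)^{1/\kappa}$. Cut $S$ into blocks of $q$ consecutive integers, with fewer than $2q$ points left over. Denjoy–Koksma gives, for every $x$,
$$\sum_{j\in S}\phi(x+j\alpha)\ge-O\big((R/q+q)\ln R\big)=-o(R).$$
Apply this with $x=2\theta+c\alpha$ and with $x=-c\alpha$. At most three terms must be deleted, and each is at most $\ln2$. ∎

### 3.2. Decay of solutions

**Lemma 7.** *Let $E\in\Sigma$, $Hu=Eu$, $u(0)=1$ and $|u(j)|\le K(1+|j|)$ for all $j$. Put $d(y)=\min(|y|,|y-k|)$. Then*
$$|u(y)|\le e^{-Ld(y)+o(R)}\qquad\text{for }|y|\le3R,\tag{7}$$
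$$\sigma_*|u(n)|\le e^{-LR+L|n-k|+o(R)}\qquad\text{for }|n|=R.\tag{8}$$

*Proof of (7).* Fix $0<\varepsilon<\min(L,1/6)$ and put $\ell=\lfloor\varepsilon R\rfloor$. Suppose that $|y|\le6R$ and $d(y)>4\ell$.

The distances of $0$ and $y$ from $k/2$ differ by exactly $d(y)$. Starting at whichever of these two points is nearer to $k/2$, take $2\ell+1$ consecutive integers running away from $k/2$. Add the $4\ell+1$ integers within $2\ell$ of the other point. The resulting set $S$ has $6\ell+2$ points, all at different distances from $k/2$. So no two of them have sum $k$.

Apply Lemma 6 with $h=3\ell$. The point $c$ lies within $2\ell$ of some $z\in\{0,y\}$. For large $R$ we obtain a site $z'$ with
$$\ell<|z-z'|\le5\ell+1,\qquad|u(z)|\le e^{-(L-\varepsilon)|z-z'|}|u(z')|.\tag{9}$$
For large $R$ this is impossible at $z=0$, because $u(0)=1$ and $u$ grows at most linearly. So (9) holds at $z=y$.

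Now start at any $y$ with $|y|\le3R$ and iterate (9). Stop when the current site has $d\le4\ell$, or when the total distance travelled exceeds $3R$. In either case the total distance is at least $d(y)-4\ell$, and the path stays in $[-7R,7R]$. Thus
$$|u(y)|\le K(1+7R)\,e^{-(L-\varepsilon)(d(y)-4\ell)}.$$
Since $\varepsilon$ is arbitrarily small, (7) follows.

*Proof of (8).* Apply Lemma 6 with $h=R-1$, taking for $S$ a set of $2R$ consecutive integers within distance $R$ of $n/2$. The point $c$ lies within $R/2$ of some $z\in\{0,n\}$. For $z'=c\pm R$ we have $|z'|\le3R$ and
$$|z-z'|+\operatorname{dist}(z',\{0,n\})\ge R.$$
Indeed, if the distance is attained at $z$, this follows from $|z-z'|\ge R/2$. Otherwise it is the triangle inequality.

Since $d(z')\ge\operatorname{dist}(z',\{0,n\})-|n-k|$, (5) and (7) give
$$\sigma_*|u(z)|\le e^{-LR+L|n-k|+o(R)}.$$
For either value of $z$ we have $|u(n)|\le K(1+R)|u(z)|$, which proves (8). ∎

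**Lemma 8.** *Let $\delta<\beta<L$ and $\gamma=(L-\beta)/4$. Put $a=2\beta$ if $2\theta\notin\alpha\mathbb Z+\mathbb Z$, and $a=2L$ otherwise. Suppose that $E\in\Sigma$, $Hu=Eu$ and $|u(j)|\le K(1+|j-m|)\,|u(m)|$ for all $j$. Then*
$$|u(n)|\le C\,|u(m)|\,e^{-\gamma|n-m|+a\min(|m|,|n|)}\qquad\text{for all }n,\tag{10}$$
*where $C$ depends only on $\lambda,\alpha,\theta,\beta,K$.*

*Proof.* There is $c_\beta>0$ such that $\sigma(2\theta+j\alpha)\ge c_\beta e^{-\beta|j|}$ for all $j$, apart from one exceptional index $j_0$ when $2\theta\in\alpha\mathbb Z+\mathbb Z$.

We may assume that $u(m)=1$ and that $R=|n-m|$ is large. Apply Lemma 7 at the site $n-m$ to $u(m+\cdot)$, whose phase is $\theta+m\alpha$. With the corresponding $k$, put
$$j=2m+k,\qquad x=|n-m-k|=|m+n-j|,\qquad\mu=\min(|m|,|n|).$$
Then $\sigma_*=\sigma(2\theta+j\alpha)$, and $|m+n|$ differs from $R$ by $2\mu$.

If $Lx\ge(L-\beta)R/3$, then (7) gives $|u(n)|\le e^{-(L-\beta)R/3+o(R)}$, which implies (10).

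Suppose instead that $Lx<(L-\beta)R/3$. If $j$ is not exceptional, then (8) and $|j|\le R+2\mu+x$ give
$$|u(n)|\le c_\beta^{-1}e^{-(L-\beta)R+2Lx+2\beta\mu+o(R)}\le c_\beta^{-1}e^{-(L-\beta)R/3+2\beta\mu+o(R)},$$
which implies (10).

If $j=j_0$, then $R\le|j_0|+R/3+2\mu$. So $a\mu-\gamma R\ge LR/3-L|j_0|$, and (10) follows from $|u(n)|\le K(1+R)$. ∎

### 3.3. Proof of Theorem 5

Part 1 and the "only if" direction of part 3 follow from Theorem 1 and Remark 4.

Let $\delta<\beta<L$. Every solution with $E\in\Sigma$ provided by Shnol's theorem satisfies the hypothesis of Lemma 8 for some $m$ and $K$, so it decays exponentially. There are only countably many eigenvalues, so the spectrum is pure point. Let $(u_s)$ be an orthonormal eigenbasis, and let $m_s$ be a maximum point of $|u_s|$. Lemma 8 with $K=1$ gives
$$|u_s(n)|\le|u_s(m_s)|\,F(n,m_s),\qquad F(n,m)=\min\big(1,\ Ce^{-\gamma|n-m|+a\min(|m|,|n|)}\big).\tag{11}$$

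As in [JK], group the eigenfunctions by the value of $m_s$. Since $\sum_su_s(m)^2=1$,
$$\sup_t|\langle e_n,e^{-itH}e_j\rangle|\le\sum_s|u_s(n)u_s(j)|\le\sum_mF(n,m)F(m,j).\tag{12}$$
For every $\nu\in(0,1]$ we have
$$F(n,m)\le\big(Ce^{(a+\gamma)|m|-\gamma|n|}\big)^\nu.$$
Taking $\nu$ small shows that the matrix $F$ maps each exponentially decaying sequence to an exponentially decaying sequence. The same is then true of $F^2$, and (12) gives EDL. This proves part 2.

Finally, suppose that $\delta=0$ and $2\theta\notin\alpha\mathbb Z+\mathbb Z$. Then $\beta$ can be arbitrarily small, so (11) holds with $\gamma=L/8$ and every $a>0$, for a suitable $C=C(a)$. This gives SULE. For $a\le\gamma/4$, the right side of (12) is at most
$$C^2e^{2a|j|}\sum_me^{-(\gamma-a)(|n-m|+|m-j|)}\le C'e^{2a|j|-\gamma|n-j|/2}.$$
This gives SUDL. ∎

### 3.4. Explicit examples

Let $\alpha=(\sqrt5-1)/2$. Then $\|j\alpha\|\gtrsim1/|j|$ for $j\ne0$, and $\|q\alpha\|\asymp1/q$ for Fibonacci numbers $q$.

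Given $0<\delta_0<L$, put $k_1=1$ and $k_{i+1}=k_i+q_i$, where $q_i$ is the least Fibonacci number with $q_i\ge e^{\delta_0k_i}$. Then $q_{i+1}/q_i\to\infty$. So $-k_i\alpha$ converges modulo $1$ to a number $2\theta$, and $\|2\theta+k_i\alpha\|\asymp e^{-\delta_0k_i}$ for large $i$. For large $i$ and $k_{i-1}\le|k|<k_i$,
$$\|2\theta+k\alpha\|\ge\|(k_i-k)\alpha\|-\|2\theta+k_i\alpha\|\gtrsim1/k_i\gtrsim e^{-\delta_0|k|}.$$
Hence $\delta=\delta_0$. This operator has $\mathcal L(E)\ge L$ for all $E$. By Theorem 5 it has Anderson localization and EDL, but neither SULE nor SUDL.

For $\theta=1/4$ we have $2\theta\notin\alpha\mathbb Z+\mathbb Z$ and $\|2\theta+k\alpha\|\ge\frac12\|2k\alpha\|$. So $\delta=0$, and SULE and SUDL hold.

These two examples prove [JLM, Theorems 1.4 and 1.7]: dynamical localization does not imply SULE, and Theorem 1 is sharp. Theorem 5 also shows that the phase $\theta=0$ already has EDL without SULE, for every $\lambda>1$.
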